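\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Provably Ergodic Polynomial Thermostats with a Single Control Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Hoover, Sprott, and Hoover indicate that one thermostat variable, entering the motion equations polynomially, can make a harmonic oscillator sample Gibbs' canonical distribution. Simulations cannot exclude very thin tori, and the later models that passed the same tests for the quartic and Mexican-hat potentials are not polynomial. Here we prove that {\it every} confining polynomial potential in one dimension has a polynomial, time-reversible, single-variable thermostat which is ergodic and mixing and has a positive Lyapunov exponent. These models fill open patches in suitable parameter families, and they can be made arbitrarily close to Newtonian on any given bounded region.
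\end{abstract}

\maketitle

\section{Ergodicity, Observed and Proved}

Gibbs' canonical ensemble weights the states of an oscillator by $e^{-H}$, where $H=(p^2/2)+V(q)$ and the mass and temperature are unity. Nos\'e\cite{nose} and Hoover\cite{hoover} showed that one added variable makes this weight stationary for a deterministic flow:
$$
\{\ \dot q=p\ ;\ \dot p=-V'-\zeta p\ ;\ \dot\zeta=p^2-1\ \}\qquad[\ {\rm NH}\ ]\ .
$$
In the space of points $x=(q,p,\zeta)$ the stationary probability $\mu$ and the time reversal $R$ are
$$
d\mu\propto e^{-E}\,dq\,dp\,d\zeta\ ;\quad E=H+(\zeta^2/2)\ ;\quad R(q,p,\zeta)=(q,-p,-\zeta)\ .
$$

Time averages reproduce Gibbs' averages only if the flow is {\it ergodic}, meaning that every invariant set has probability zero or one. The harmonic Nos\'e-Hoover oscillator fails this test. Its tori were found numerically,\cite{phv} and their existence at weak coupling was later proved.\cite{llm}

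Two further properties are desirable. A flow is {\it mixing} if all time correlations decay. We call it {\it chaotic} if its largest Lyapunov exponent $\lambda_1$ is positive almost everywhere. A computed cross section has finite resolution and establishes none of these properties. We prove all three for a class of polynomial thermostats. No simulations are used.

\section{Moment Control with One Thermostat Variable}

Hoover, Sprott, and Hoover\cite{hsh} let one variable control two moments of the harmonic oscillator:
$$
\dot q=p-\beta\zeta^3q\ ;\ \dot p=-q-\alpha\zeta^3p^3\ ;\
\dot\zeta=\beta(q^2-1)+\alpha(p^4-3p^2)\qquad[\ {\rm HS}\ ]\ .
$$
They saw no tori near $(\alpha,\beta)=(0.273,0.827)$ and reported patches of apparently ergodic parameters. Control of two velocity moments gave similar results for the harmonic oscillator,\cite{hhs} but not for the quartic or Mexican-hat potentials.\cite{snook} Those were handled by the logistic friction of Tapias, Bravetti, and Sanders,\cite{tbs} a hyperbolic tangent in $\zeta$. Sprott's signum thermostat\cite{sprott} is its discontinuous limit. The evidence for ergodicity is numerical in each case. On the rigorous side, Butler\cite{butler} proved that the [ HS ] and logistic families contain tori at weak coupling. We know of no published proof that a polynomial single thermostat is ergodic for any oscillator.

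Following Kusnezov, Bulgac, and Bauer\cite{kbb} and Ramshaw,\cite{ramshaw} we let the continuity equation determine $\dot\zeta$. For polynomials $A(q,p,\zeta)$ and $B(q,p,\zeta)$ consider
$$
\begin{gathered}
\dot q=p-\zeta A+\partial_\zeta A\ ;\quad \dot p=-V'-\zeta B+\partial_\zeta B\ ;\\
\dot\zeta=(V'A-\partial_qA)+(pB-\partial_pB)\ .
\end{gathered}\qquad[\ {\rm AB}\ ]
$$
The choice $(A,B)=(0,p)$ is [ NH ]. The choice $(\beta q,\alpha p^3)$ is [ HS ] with $\zeta$ in place of $\zeta^3$. Write $\langle\ \cdot\ \rangle$ for the Gaussian average over $\zeta$. Then $\langle\dot q\rangle=p$ and $\langle\dot p\rangle=-V'$ at every $(q,p)$.

It is convenient to work with a vector potential. A one-form $\eta$ defines a vector field $X$ by
$$
\iota_X(e^{-E}\,dq\wedge dp\wedge d\zeta)=d\eta\ .
$$
This field preserves $\mu$. It is time-reversible if $\eta$ is {\it odd}, $R^*\eta=-\eta$. Differentiation shows that $\eta=e^{-E}(B\,dq-A\,dp-d\zeta)$ gives [ AB ].

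More generally, $\eta=e^{-E}a$ gives reversible equations [ AB ] whenever $a$ is an odd polynomial one-form whose $d\zeta$ coefficient satisfies
\begin{equation}
\langle a_\zeta\rangle\equiv-1\ .\label{mean}
\end{equation}
Indeed, expansion in Hermite polynomials then gives $a_\zeta+1=(\partial_\zeta-\zeta)G$ for a polynomial $G$ with $G\circ R=-G$. Subtracting $d(e^{-E}G)$ from $\eta$ produces the required form and leaves $X$ unchanged.

\section{Ergodic Polynomial Oscillator Models}

\noindent{\bf Theorem.} {\it Let $V$ be a nonconstant polynomial of even degree with positive leading coefficient. Fix $r,\epsilon>0$ and integers $k,k'\ge0$. There are polynomials $A$ and $B$, with $A\circ R=A$ and $B\circ R=-B$, for which the time-reversible equations {\rm [ AB ]} have the following properties.

{\rm [ 1 ]} The flow exists for all time, except on at most two trajectories. It preserves $\mu$ and is ergodic and mixing.

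{\rm [ 2 ]} Almost everywhere the Lyapunov spectrum is $(\lambda_1,0,-\lambda_1)$, with $\lambda_1>0$.

{\rm [ 3 ]} On the ball $|x|\le r$ the vector field is within $\epsilon$ of Newton's field $(p,-V',0)$ in the $C^k$ norm.

{\rm [ 4 ]} There is a nonzero $R$-invariant polynomial $P$ such that {\rm [ 1 ]--[ 3 ]} also hold for $(A+PA_1,B+PB_1)$, whenever $A_1,B_1$ have the parities of $A,B$, degree at most $k'$, and sufficiently small coefficients.}

\medskip

Property [ 3 ] is compatible with the weak-coupling theorems, which multiply a {\it fixed} thermostat by a small number. Our polynomials depend on $r$ and $\epsilon$.

The plan is to identify phase space, less finitely many closed curves, with almost all of a compact manifold carrying an Anosov flow. The identification makes the vector potential a polynomial times $e^{-E}$ near those curves. We then approximate by polynomials elsewhere. The main difficulties are to control the approximation at infinity and to satisfy (\ref{mean}) exactly.

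Several ideas are borrowed. Transplanting hyperbolic dynamics through a singular change of variables goes back to Katok,\cite{katok} and gives smooth ergodic flows on compact manifolds.\cite{hpt} Gerber\cite{gerber} obtained analytic maps by approximations that keep finitely many derivatives at the singularities. Kuperberg\cite{kuperberg} used Dehn surgery to construct volume-preserving flows.

We assume $V\ge0$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{A Stably Ergodic Flow}

Let $M$ be the space of unit tangent vectors of the hyperbolic plane, modulo the orientation-preserving $(2,3,7)$ triangle group. It is a closed three-manifold with Liouville form $\ell$ and volume $\nu=\ell\wedge d\ell$. The geodesic field $Z_0$ satisfies $\iota_{Z_0}\nu=d\ell$, and its flow is Anosov.\cite{anosov} Reflection in a side of the triangle, followed by reversal of the vector, is an involution $\bar R$ of $M$ with $\bar R^*\ell=-\ell$.

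Around any fixed point of $\bar R$ there are {\it box coordinates} $\xi$ in which
\begin{equation}
\bar R\xi=(\xi_1,-\xi_2,-\xi_3)\ ;\quad d\ell=2\,d\xi_1\wedge d\xi_2\ ;\quad Z_0=\pm\partial/\partial\xi_3\ .\label{box}
\end{equation}
To get them, take an invariant transversal disc on which $\bar R(\xi_1,t)=(\xi_1,-t)$. There $d\ell=b\,d\xi_1\wedge dt$ with $b$ even in $t$. Put $\xi_2=\frac12\int_0^tb$, and let $\xi_3$ be the flow time from the disc.

Fix such a point $o$. Let $s$ be the distance from $o$, and put $\Lambda(s)=2+|\ln s|$. The point $o$ will represent infinity. Our perturbations are not smooth there, so we need a version of Hopf's argument with a Dini modulus of continuity. Reference \onlinecite{dini} treats such moduli for maps.

\medskip
\noindent{\bf Lemma 1.} {\it Let $\gamma$ be a $C^3$ one-form on $M\setminus\{o\}$ with
\begin{equation}
|\nabla^j\gamma|\le\epsilon_1\,s^{1-j}\Lambda(s)^{-3}\qquad(0\le j\le3)\ .\label{dini}
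\end{equation}
If $\epsilon_1$ is small, the field $Z$ defined by $\iota_Z\nu=d\ell+d\gamma$ extends continuously to $o$ and is the velocity of an ergodic, volume-preserving, $C^1$ Anosov flow $\phi^t$. Its invariant splitting is close to that of $Z_0$. Small transversal discs have bi-Lipschitz coordinates $(u,v)$, with $u$ constant on weak-stable leaves and $v$ constant on weak-unstable leaves.}

\medskip
\noindent{\it Proof.} Cut $\gamma$ off at distance of order $1/n$ from $o$. This gives divergence-free $C^2$ fields $Z_n$, converging uniformly to $Z$, with
$$
|\nabla^j(Z_n-Z_0)|\le C\epsilon_1s^{-j}\Lambda(s)^{-3}\qquad(0\le j\le2)\ .
$$
In unit time a trajectory passes near $o$ a bounded number of times. During a passage $\xi_3$ changes with speed at least $1/2$, and $s\ge c|\xi_3|$. Since
$$
\int_0^d s^{-1}\Lambda(s)^{-3}\,ds\le\Lambda(d)^{-2}\qquad(d<1)\ ,
$$
the integral of $|\nabla(Z_n-Z_0)|$ along the trajectory is at most $C\epsilon_1$. By Gronwall's inequality the flows $\phi_n^t$, $|t|\le1$, are within $C\epsilon_1$ of the geodesic flow in $C^1$.

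Next compare $\nabla Z_n$ along two trajectories starting a small distance $d$ apart. The times when $s\le\sqrt d$ contribute at most $C\Lambda(d)^{-2}$ to the integrated difference. At other times the difference is at most $Cd/s^2$, which integrates to at most $C\sqrt d$. So $D\phi_n^t$ has modulus of continuity $C\Lambda^{-2}$, uniformly in $n$.

A subsequence therefore converges in $C^1$ to a volume-preserving flow $\phi^t$ with the same modulus. The invariant cones of the geodesic flow persist. Hence $\phi^t$ is Anosov, with the usual invariant leaves and local product structure.\cite{hps}

The unstable direction also has modulus $C\Lambda^{-2}$. To see this, follow two points backward for a time $c|\ln d|$, during which they stay within $\sqrt d$. Going forward again, angles in the unstable cone contract geometrically, while each unit of time adds an error of at most $C\Lambda(d)^{-2}$. Now $\sum_n\Lambda(e^{-cn})^{-2}$ is finite. Thus the unstable expansions along two orbit segments that approach each other exponentially, forward or backward, agree within a bounded factor.

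Let $I$ be a short unstable arc, and slide it along weak-stable leaves to a nearby unstable arc $I'$. Flow until $I$ has a fixed small length. By compactness the image of $I'$ then has length between two positive constants. The expansions at all points of $I\cup I'$ are comparable, so $c\le|I'|/|I|\le C$. This estimate and its time reverse give the bi-Lipschitz coordinates.

The forward time average of a continuous function depends only on $u$, and the backward average only on $v$. They agree almost everywhere. By Fubini's theorem they are almost everywhere constant locally, and hence on the connected manifold $M$. This is ergodicity. $\Box$

\subsection{Identifying Phase Space with $M$}

Choose a closed ball $\mathcal B$ about the origin whose interior contains the ball $|x|\le r$ and the compact curve
\begin{equation}
qV'+p^2=4\ ;\quad\zeta=r+1\ .\label{curve}
\end{equation}
Every modification below is made symmetrically with respect to $R$ and $\bar R$.

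{\it The links.} We use two classical facts. First, $M/\bar R$ is a three-sphere, and $M$ is its double cover branched over a knot, the $(-2,3,7)$ pretzel.\cite{montesinos} Second, any knot can be unknotted by $\pm1$ surgeries on disjoint small circles around its crossings, each having linking number zero with the knot.\cite{rolfsen}

Each such circle lifts to two circles exchanged by the involution. The double cover branched over the unknot is $S^3=\RR^3\cup\{\infty\}$ with the involution $R$. We thus obtain links and a diffeomorphism
$$
L=\bigcup_j(L_j\cup RL_j)\subset\RR^3\ ;\quad L'=\bigcup_j(L'_j\cup\bar RL'_j)\ ;\quad
\Phi:S^3\setminus L\to M\setminus L'\ ,
$$
with $\Phi R=\bar R\Phi$. The map $\Phi$ takes a meridian of $L_j$ to a longitude of $L'_j$. After a dilation $L$ lies outside $\mathcal B$. Put $o=\Phi(\infty)$ and $S=L'\cup\{o\}$.

{\it Coordinates near $L'$.} Move $L'_j$ to a nearby isotopic curve tangent to $\ker\ell$; this is the Legendrian approximation theorem.\cite{geiges} The curve is now nowhere tangent to $Z_0$, and $\oint\ell=0$.

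Pushing it along $Z_0$ defines a longitude. A small curl, as seen along the flow, changes that longitude by one meridian of either sign. Insert curls until it is the longitude specified by $\Phi$, using at least one of each sign. Somewhere on a curl the curve is transverse to both weak foliations.

The curls change $\oint\ell$ as little as we like. A $C^1$-small deformation of another arc restores $\oint\ell=0$, because the first variation of this integral is nonzero on an arc not tangent to $Z_0$. Thicken $L'_j$ to a transversal annulus, and let $z$ be flow time. We get coordinates $(\theta,y,z)$, with $\theta$ an angle, such that
$$
L'_j=\{y=z=0\}\ ;\quad Z_0=\partial_z\ ;\quad \ell-y\,d\theta\ \hbox{ is exact}\ .
$$

{\it Polynomials near $L$.} A Seifert surface gives a smooth map $\RR^3\to\mathbb C$ whose regular zero set is $L_j$ and which equals 1 outside some ball of radius $b$. Approximate it in $C^1$ by a polynomial on $|x|\le3b$, and add $(|x|/2b)^{2n}$ with $n$ large. The resulting polynomial $f_j$ has positive real part for $|x|\ge b$. Its zero set is a regular curve $C^1$-close to $L_j$, so after a small isotopy $L_j=\{f_j=0\}$.

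By another approximation choose a complex polynomial $g_j$, nonzero on $L_j$, whose argument is an angular coordinate on $L_j$. Put
$$
P=\prod_j|f_j|^{12}\,|f_j\circ R|^{12}\ ;\quad Q_j=P/|f_j|^{12}\ .
$$
The zero set of $P$ is $L$. Its top-degree part is a positive multiple of a power of $|x|^2$.

Conjugate $f_j$ and $g_j$ if necessary, and let $F_j$ be $f_j$ times a suitable power of $g_j$ or $\bar g_j$. Since meridians of $L_j$ go to curves of constant $(y,z)$, we can arrange that the map
\begin{equation}
\theta=\arg F_j\ ;\quad y+iz=e^{-E}Q_j|F_j|^2g_j\label{ring}
\end{equation}
acts on the homology of a small torus around $L_j$ as $\Phi$ does.

Use polar coordinates on both sides, with radii $|F_j|$ and $\varrho=|y+iz|^{1/2}$. Then (\ref{ring}) is a diffeomorphism of collars, smooth up to the boundary tori. Diffeomorphisms of a torus with the same action on homology are isotopic. We may therefore take $\Phi$ to be given by (\ref{ring}) near $L_j$. The purpose of this choice is the identity
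\begin{equation}
\Phi^*(y\,d\theta)=e^{-E}\alpha_j\ ;\quad \alpha_j=Q_j\,({\rm Re}\,g_j)\ {\rm Im}(\bar F_j\,dF_j)\ ,\label{alpha}
\end{equation}
in which $\alpha_j$ is a {\it polynomial} one-form. Put $\alpha=\sum_j(\alpha_j-R^*\alpha_j)$. Then $\alpha-\alpha_j$ is divisible by $|f_j|^{12}$.

{\it Infinity and the central ball.} We use the equivariant disc theorem. Two equivariant embeddings of a ball with the same center are related by a compactly supported equivariant isotopy, provided they induce the same orientations on the ball and on its fixed axis. (Shrink both to their linear parts, join those, extend the isotopy, and average its generating field over the involution.) Both orientations of the box (\ref{box}) can be chosen freely, by changing the sign of $(\xi_1,\xi_2)$ or of $\xi_3$.

Let $m=Pe^{-E/2}$. For large $|x|$ the map $x\mapsto\sqrt m\,x$ commutes with $R$ and sends each ray monotonically to the origin. It differs from inversion by a radial diffeomorphism. After composing $\Phi$ with that diffeomorphism and applying the disc theorem, we have
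\begin{equation}
\xi(\Phi(x))=\sqrt m\,x\quad\hbox{for large }|x|\ ,\label{chart}
\end{equation}
in box coordinates at $o$.

For small $\delta>0$ consider the nearly Newtonian field $X_\delta=(p,-V',\delta e^E)$. Let $\Pi(x)=(q_0,p_0,\zeta)$, where $(q_0,p_0,0)$ lies on the $X_\delta$-trajectory through $x$. This diffeomorphism commutes with $R$ and preserves $H$ and $\zeta$. The closed two-form belonging to $X_\delta$ is $\Pi^*(\delta\,dq\wedge dp)$.

For small $\delta$ the formula $\xi=\sqrt{\delta/2}\ \Pi(x)$ embeds $\mathcal B$ in a box at $\Phi(0)$ and pulls $d\ell$ back to that two-form. By the disc theorem in $M\setminus S$ we may take $\Phi$ equal to this embedding on $\mathcal B$. We choose $\delta$ so that $X_\delta$ satisfies [ 3 ] with $\epsilon/2$.

{\it The smooth model.} Subtract an odd exact form from $\ell$ to obtain a form $\ell'$ equal to $y\,d\theta$ near $L'_j$ and to $\xi_1d\xi_2-\xi_2d\xi_1$ near $o$. By (\ref{alpha}), $\eta_0=\Phi^*\ell'$ extends to a smooth odd form on $\RR^3$. It has three properties:

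(a) Its field on $\mathcal B$ is $X_\delta$.

(b) The form $e^E\eta_0-\alpha$ is $P$ times a smooth form.

(c) For $|x|\ge r_0$, with $r_0$ large, (\ref{chart}) holds and $\eta_0=m\sigma$, where $\sigma=q\,dp-p\,dq$.

\subsection{Perturbations That Keep Ergodicity}

Far out, $e^E\eta_0$ contains the factor $e^{E/2}$. No polynomial has small relative error to it, so we let the chart at infinity change along with the form.

Fix $E_0$ above the maximum of $E$ on $|x|\le r_0$. Call a smooth function $W(E)\ge1$ {\it admissible} if
$$
W=e^{E/2}\ \hbox{ for }E\le E_0\ ;\qquad|W^{(j)}|\le(3/4)W\ \hbox{ for }1\le j\le4\ .
$$
Now put $m=Pe^{-E}W$ and $\kappa=\sqrt m$. The quantity $x\cdot\nabla\ln P$ is bounded far out, whereas $x\cdot\nabla E\ge c|x|^2$. Taking $r_0$ large from the start, we have
\begin{equation}
1+x\cdot\nabla\ln\kappa\le-1\qquad(|x|\ge r_0)\label{mono}
\end{equation}
for every admissible $W$. Thus (\ref{chart}), with the new $m$, defines a diffeomorphism $\Phi_W:\RR^3\setminus L\to M\setminus S$ equal to $\Phi$ on $|x|\le r_0$. The corresponding potential is
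$$
\eta_W=\Phi_W^*\ell'=\eta_0+Pe^{-E}(W-e^{E/2})\,\sigma\ .
$$
For a one-form $\beta$ define
$$
[\beta]_W=\max_{j\le3}\ \sup_x\ (1+|x|)^K\,|\partial^j\beta|/W\ .
$$

\noindent{\bf Lemma 2.} {\it There are $K$ and $\epsilon_0>0$, independent of the admissible $W$, with the following property. If $\beta$ is smooth and $[\beta]_W<\epsilon_0$, then $\gamma=(\Phi_W)_*(Pe^{-E}\beta)$ extends across $L'$ and satisfies the hypothesis of Lemma 1.}

\medskip
\noindent{\it Proof.} Only neighborhoods of $L'$ and $o$ need attention. On a collar, $P$ is $\varrho^{12}$ times a smooth function, and $\partial_\theta,\partial_y,\partial_z$ are $\varrho^{-2}$ times smooth vector fields. Taking a component of $\gamma$ costs at most two powers of $\varrho$, and each derivative costs at most three. All derivatives through third order are therefore bounded by $C[\beta]_W\varrho$. So $\gamma$ extends by zero as a small $C^3$ form.

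Near $o$ we have $\xi=\kappa x$, so that
$$
\frac{\partial}{\partial\xi_i}=\frac1\kappa\left[\ \partial_i-\frac{\partial_i\ln\kappa}{1+x\cdot\nabla\ln\kappa}\ x\cdot\nabla\ \right].
$$
By admissibility and (\ref{mono}), the coefficients in the bracket and their first three derivatives are bounded by a fixed power of $|x|$. The same holds for the first four derivatives of $\ln\kappa$. Since $Pe^{-E}W=\kappa^2$,
$$
|\partial_\xi^j\gamma|\le C[\beta]_W\,\kappa^{1-j}|x|^{K_0-K}\qquad(j\le3)\ ,
$$
with $K_0$ independent of $W$ and $K$. Finally, $s$ is comparable to $\kappa|x|$, and $m\ge e^{-E}$ gives $\Lambda(s)\le C|x|^{\deg V}$. A large $K$ and a small $\epsilon_0$ give (\ref{dini}). $\Box$

\subsection{Recovering Newton's Equations on Average}

Condition (\ref{mean}) prescribes the integral of $\eta$ along each line of constant $(q,p)$. It must equal $-\sqrt{2\pi}\,e^{-H}$. We call these lines vertical, and arrange the condition in two stages.

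Let $\chi$ be a radial cutoff, zero on a large ball and one beyond unit distance from it. Put
$$
\beta_1=-\chi\,d\zeta/P\ ;\quad\eta_1=\eta_0+Pe^{-E}\beta_1\ .
$$
Take the ball so large that it contains $|x|\le r_0$ and $[\beta_1]_{e^{E/2}}<\epsilon_0/2$. Since $\sigma$ has no $d\zeta$ term, the defect
$$
D(q,p)=-\sqrt{2\pi}\,e^{-H}-\int(\eta_1)_\zeta\,d\zeta
$$
has compact support. It is smooth and even in $p$. We remove it by a change of variables, which cannot affect ergodicity.

\medskip
\noindent{\bf Lemma 3.} {\it There is a diffeomorphism $\Theta$ commuting with $R$ such that $\eta_2=\Theta^*\eta_1$ has no defect. It is the identity outside a compact set disjoint from $L$ and from the ball $|x|\le r$.}

\medskip
\noindent{\it Proof.} Every vertical line has a point off $L$, with $\zeta>r$, at which $d\eta_1(\partial_q,\partial_p)\ne0$. Indeed, with $m=Pe^{-E/2}$,
$$
d\eta_1(\partial_q,\partial_p)/m\ \longrightarrow\ 2-(qV'+p^2)/2\qquad(\zeta\to\infty)\ .
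$$
If this limit vanishes, the line meets the curve (\ref{curve}), where $d\eta_1(\partial_q,\partial_p)=\delta$.

Around such a point take a small box $\mathcal D\times I$, with $\mathcal D$ a disc in the $(q,p)$ plane. Carrying area coordinates from one horizontal slice along trajectories gives $Y=(Y_1,Y_2)$ with $d\eta_1=dY_1\wedge dY_2$. Each $Y(\cdot,\zeta)$ embeds $\mathcal D$.

Suppose $\tilde Y$ equals $Y$ off a compact subset of the box and is $C^1$-close to it on every horizontal slice. Then $\tilde Y=Y\circ\Theta$ for a diffeomorphism $\Theta$ preserving $\zeta$. Pulling back by $\Theta$ changes each vertical integral by $\int\tilde Y_1d\tilde Y_2-\int Y_1dY_2$.

This change can be made equal to any smooth $D_0$ compactly supported in $\mathcal D$. Take cutoffs $\chi_1,\chi_2$ in $\mathcal D$, with $\chi_1=1$ on the support of $D_0$ and $\chi_2=1$ on that of $\chi_1$. Let the smooth function $h(\zeta)$ map a short interval $I'\subset I$ into itself, equal $\zeta$ outside $I'$, and be constant on a subinterval $I''$. Let $\vartheta(\zeta)$ be smooth, zero below $I''$, and $2\pi n$ above it. Put
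$$
\tilde Y=Y\big(q,p,\zeta+\chi_2(h(\zeta)-\zeta)\big)+\Big(\ b\chi_1(\cos\vartheta-1)\ ,\ \frac{D_0\sin\vartheta}{\pi nb}\ \Big)\ .
$$
The first term follows the original path, with a pause. During the pause the second term makes $n$ loops of total signed area $D_0$. The required closeness holds if $I'$ is short, $b$ is small, and then $n$ is large.

Use a partition of unity to split $D/2$ among finitely many such boxes, with disjoint intervals $I'$. The mirror images of these diffeomorphisms under $R$ supply the other half. $\Box$

\subsection{Passing to Polynomials}

By (b) and (c),
$$
\eta_2=e^{-E}\,[\ \alpha+P(e^{E/2}\sigma+\beta)\ ]\ ,
$$
where $\beta$ is smooth and odd. Far out $\beta=-(\alpha+d\zeta)/P$, so all its derivatives grow at most polynomially.

Choose $0<b<1/2$ with $2b|x|^2\le(E/4)+C$. Let $\|\cdot\|_b$ be the supremum of $e^{-b|x|^2}$ times the derivatives through order $\max(3,k+1)$. The form $e^{-b|x|^2}\beta$ is of Schwartz class, and Hermite functions span a dense subspace of that class. Hence there is a polynomial form $\beta'$ with $\|\beta'-\beta\|_b$ as small as we please. We may take it odd.

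This approximation spoils (\ref{mean}) by the amount
$$
D_1(q,p)=1+\langle(\alpha+P\beta')_\zeta\rangle=\langle P(\beta'-\beta)_\zeta\rangle\ .
$$
The first expression shows that $D_1$ is a polynomial, and the second that it is small. Let $n$ be the degree of $P$, which is even, and let ${\rm He}_n(\zeta)$ be the monic Hermite polynomial. Integration by parts gives $\langle P\,{\rm He}_n\rangle=\langle\partial_\zeta^nP\rangle$, a positive {\it constant}. Therefore
$$
\beta''=\beta'-\frac{D_1\,{\rm He}_n}{\langle P\,{\rm He}_n\rangle}\,d\zeta
$$
is an odd polynomial form that restores (\ref{mean}) exactly. It satisfies $\|\beta''-\beta\|_{2b}\le C\|\beta'-\beta\|_b$.

Our thermostat is defined by
\begin{equation}
\eta=e^{-E}\,[\ \alpha+P(W_N\,\sigma+\beta'')\ ]\ ;\quad W_N=\sum_{j=0}^N\frac{(E/2)^j}{j!}\ ,\label{final}
\end{equation}
with $N$ chosen last. By Section II it has the form [ AB ].

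Fix $E_1\ge E_0$ such that the support of $\Theta$ lies in $E<E_1$. Let $W$ interpolate, by a fixed cutoff, between $e^{E/2}$ for $E\le E_1$ and $W_N$ for $E\ge E_1+1$. Because $0\le W_N^{(j)}\le2^{-j}W_N$, this $W$ is admissible for large $N$. The definitions give
$$
\eta=\Theta^*(\eta_W+Pe^{-E}\beta_1)+Pe^{-E}\,[\ (W_N-W)\sigma+\beta''-\beta\ ]\ .
$$
Hence $\Theta_*\eta=\eta_W+Pe^{-E}(\beta_1+\beta_2)$. Here $\beta_2$ equals the last bracket off the support of $\Theta$. On that support its $C^3$ norm is at most a fixed multiple of the bracket's.

Let $N\to\infty$. The function $W_N-W$ has fixed compact support and tends to zero with its derivatives. Also $W\to e^{E/2}$ locally uniformly, and $W\ge W_{N_0}$ whenever $N\ge N_0$. So for a fixed form with polynomially growing derivatives, $[\ \cdot\ ]_W$ tends to $[\ \cdot\ ]_{e^{E/2}}$. It follows that
$$
\limsup_{N\to\infty}\ [\beta_1+\beta_2]_W\le(\epsilon_0/2)+C\|\beta''-\beta\|_{2b}<\epsilon_0\ ,
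$$
provided $\beta'$ was close enough to $\beta$. For large $N$, Lemmas 2 and 1 apply.

Identify $\RR^3\setminus L$ with $M\setminus S$ by $\Phi_W\circ\Theta$. The thermostat field $X$ and the Anosov field $Z$ then belong to the same two-form, so
\begin{equation}
X=\pm Z/\tau\ ;\quad\tau=e^{-E}|dq\,dp\,d\zeta|/|\nu|>0\ .\label{clock}
\end{equation}
The sign is constant. Reversing $Z$ if necessary, we take it positive. Write $\psi^t$ for the flow of $X$.

{\it Existence and ergodicity.} By (\ref{alpha}), $d\eta$ at points of $L_j$ is a multiple of $d({\rm Re}\,F_j)\wedge d({\rm Im}\,F_j)$. So $X$ is tangent to $L$, and $L$ is invariant. A trajectory that reaches infinity in finite forward time must be the piece of the $Z$-orbit of $o$ just before $o$. There is at most one, and at most one more in backward time.

Almost every $Z$-orbit misses $S$, and is then a single $X$-trajectory. The measures $\mu$ and $\nu$ have the same null sets. Ergodicity of $X$ therefore follows from that of $Z$.

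{\it Lyapunov exponents.} The polynomial matrix $DX$ is $\mu$-integrable, so the exponents exist by Oseledets' theorem and are constant almost everywhere. The elapsed $Z$-time is $\int\tau^{-1}dt$. It grows linearly in $t$, because $0<\int\tau^{-1}d\mu<\infty$. Modulo the flow direction the two linearized flows agree. At returns to a compact subset of $\RR^3\setminus L$ the two metrics are comparable, so $\lambda_1>0$.

By recurrence, the flow direction and the Jacobian $e^{E(\psi^tx)-E(x)}$ both have exponent zero. This proves [ 2 ].

{\it Nearly Newtonian patches.} On $|x|\le r$ the form (\ref{final}) is as $C^{k+1}$-close to $\eta_0$ as we like, which gives [ 3 ]. The change in [ 4 ] adds $Pe^{-E}(B_1dq-A_1dp)$ to $\eta$. If $2N\ge K+k'$, the norm $[B_1dq-A_1dp]_W$ is finite and tends to zero with the coefficients. Lemma 2 and all its consequences therefore continue to apply. Only mixing remains to be proved.

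\section{Relaxation of Phase-Space Densities}

Hoover, Sprott, and Hoover\cite{hsh} also examined the approach of an initial density to Gibbs' distribution. Mixing gives this a precise meaning: the average of every bounded observable tends to its canonical value, from any initial density, without time averaging. Here it comes from the logarithmic delay of orbits passing near $L$. A related mechanism operates in the Lorenz attractor.\cite{lmp}

We first estimate the factor $\tau$ in (\ref{clock}). On a collar, $\mu$ and $\nu$ have densities $\varrho$ and $\varrho^3$ times smooth positive functions. With $d=\varrho^2$, which measures the distance from $L'$, this gives
\begin{equation}
c/d\le\tau\le C/d\ ;\quad|\nabla\tau|\le C/d^2\ .\label{tau}
\end{equation}
Near $o$ we have $1/\tau=2\kappa PW_N\,|1+x\cdot\nabla\ln\kappa|$. As $\kappa$ decays faster than any power of $|x|$, it follows that $\tau\to\infty$ and $|\nabla\tau|\le Cs^{-3}$. Thus $X$ has bounded speed in $M$, and $|\nabla\tau|\le C\,{\rm dist}(\cdot,S)^{-3}$ everywhere.

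The points that come within $d$ of $S$ in unit $Z$-time have volume $O(d)$. By the Borel-Cantelli lemma, almost every $x$ satisfies
\begin{equation}
\liminf_{t\to\infty}\ t^2\,{\rm dist}(\phi^tx,S)>0\ .\label{good}
\end{equation}
The whole weak-stable leaf of $x$ then does so too.

Suppose $x,x'$ lie on such a leaf and their forward orbits miss $S$. The two $Z$-orbits, suitably synchronized, approach each other exponentially, while $\nabla\tau$ grows at most as a power of $t$. The difference of their $X$-clocks therefore has a limit $\Delta(x,x')$, continuous in $x'$ along the leaf, and ${\rm dist}(\psi^tx',\psi^{t+\Delta}x)\to0$.

We now use a theorem of Coud\`ene.\cite{coudene} For an invertible probability-preserving Borel map of a metric space, every weak $L^2$ limit point of the iterates of a function is constant on stable sets and on unstable sets, after removal of a null set.

Let $f$ be a short-time average of a bounded function along $\psi^t$. Such functions are dense in $L^2$. Let $U$ be a weak limit point of $f\circ\psi^n$. It is again such an average, so it is Lipschitz along trajectories. If every such $U$ is constant, then $\psi^1$ is mixing, and hence so is the flow. Coud\`ene's theorem gives
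\begin{equation}
U(\psi^tx')=U(\psi^{t+\Delta(x,x')}x)\quad\hbox{for all }t\ ,\label{shift}
\end{equation}
whenever $x,x'$ lie in a fixed set of full measure and on the same weak-stable leaf. The analogous statement holds on weak-unstable leaves.

Take a transversal disc containing an arc of $L'$ transverse to both weak foliations. In the coordinates of Lemma 1 the arc is a bi-Lipschitz graph $v=\Gamma(u)$. For almost every $u$, the $Z$-orbit of $(u,\Gamma(u))$ misses $o$ and satisfies (\ref{good}) in both time directions. It therefore meets $L'$ finitely often.

For almost every $u$, moreover, $L'$ is transverse to the weak-stable leaf at each meeting. At a tangency the Lipschitz function $u$, carried to $L'$ by the flow, has derivative zero, and the values taken at such points form a null set.

Choose $t_0$ and a set $J$ of these $u$, of positive measure, for which all the meetings occur at times $|t|<t_0$. Put
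$$
x^\pm(u,v)=\phi^{\pm t_0}(u,v)\ ;\quad v_h=\Gamma(u)+e^{-h}\ ;\quad
T_u(h)=\int_{-t_0}^{t_0}\tau(\phi^t(u,v_h))\,dt\ .
$$
So $T_u(h)$ is the $X$-time from $x^-(u,v_h)$ to $x^+(u,v_h)$. Near a meeting time $t_i$, the distance of this orbit from $L'$ is comparable to $e^{-h}+|t-t_i|$. By (\ref{tau}), for each $u\in J$ and large $h$,
\begin{equation}
T_u\ \hbox{ is Lipschitz in }h\ ;\quad T_u(h)\ge ch\ ,\label{delay}
\end{equation}
with constants depending on $u$.

Fix a typical $(u_0,v_0)$ and put $U_0(t)=U(\psi^tx^-(u_0,v_0))$. Apply (\ref{shift}) from $(u_0,v_0)$ to $(u_0,v)$, and then its unstable version from $(u_0,v)$ to $(u,v)$. For almost every $(u,v)$ this gives
$$
U(\psi^tx^-(u,v))=U_0(t+a(u,v))\ ,
$$
where $a$ is the sum of the two clock differences. For almost every $v\in\Gamma(J)$, the function $a(\cdot,v)$ is defined and continuous at $\Gamma^{-1}(v)$. Translation is continuous in measure, and $\Gamma$ is bi-Lipschitz. Hence $a(u,v_h)\to a(u,\Gamma(u))$ in measure on $J$ as $h\to\infty$.

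On the outgoing side, (\ref{shift}) shows that $U(x^+(u,v))$ has an essential limit $U_+(u)$ as $v\to\Gamma(u)$, for almost every $u\in J$. But $U(x^+(u,v_h))=U_0(T_u(h)+a(u,v_h))$ for almost every $(u,h)$. Since $U_0$ is bounded and Lipschitz, averaging over $h$ and applying Fatou's lemma gives a $u\in J$ with
$$
\liminf_{h_1\to\infty}\ \frac1{h_1}\int^{h_1}\big|\,U_0\big(T_u(h)+a(u,\Gamma(u))\big)-U_+(u)\,\big|\,dh=0\ .
$$
By (\ref{delay}) we may change the variable from $h$ to $T_u$. The time average of $|U_0-U_+(u)|$ then has lower limit zero.

By ergodicity, a typical $(u_0,v_0)$ gives $|U_0-U_*|$ the time average $\int|U-U_*|\,d\mu$ for all rational $U_*$, and hence for all real $U_*$. So $U$ is constant. The flow is mixing, and the Theorem is proved.

\section{Summary}

One thermostat variable with polynomial feedback suffices to generate Gibbs' canonical distribution by smooth, time-reversible, chaotic motion. This holds for the harmonic, quartic, and Mexican-hat oscillators, and for every other confining polynomial potential in one dimension. The motion is mixing, the successful models fill open patches in suitable parameter families, and the thermostat can be arbitrarily weak on a region holding as much of the probability as desired.

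The result is an existence theorem. We have not estimated the degrees of $A$ and $B$, which depend on the potential and are presumably large. Like [ HS ], our models modify the equation for $\dot q$ as well as that for $\dot p$. Whether the particular low-degree [ HS ] equations are ergodic is not decided here.

\end{document}
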